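\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[The Wentzell--Laplace isoperimetric problem]{On the isoperimetric problem for the eigenvalues of the Wentzell--Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We study the problem of maximising the eigenvalues of the Laplace equation with boundary condition $-\beta\Delta_\tau u+\partial_\nu u=\Lambda u$ over domains in $\R^N$ with the volume of the unit ball. Dambrine, Kateb and Lamboley conjectured that the ball maximises the first nonzero eigenvalue among domains homeomorphic to it. For $N\ge3$ we disprove this for every $\beta>0$. The supremum is infinite, and among domains of isoperimetric ratio at most $I$ it is asymptotic to $\frac\beta4(\log I)^2$. For $N=2$ we prove the conjecture for small $\beta$ and disprove it for $\beta>4/(\pi^2-4)$. For $N\ge3$ we also find the order of the supremum of the $k$th eigenvalue, uniformly in $k$, $\beta$ and $I$, and do the same for the Laplace--Beltrami operator on the boundary.
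\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the eigenvalue problem
\begin{equation}
\label{eq:problem}
\begin{aligned}
\Delta u&=0 &&\text{in $\Omega$},\\
-\beta\Delta_\tau u+\frac{\partial u}{\partial\nu}&=\Lambda u &&\text{on $\partial\Omega$},
\end{aligned}
\end{equation}
for the Wentzell--Laplace operator of a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$. Here $\beta>0$, $\nu$ is the outer unit normal and $\Delta_\tau$ is the Laplace--Beltrami operator of $\partial\Omega$. The eigenvalues $0=\Lambda_0<\Lambda_1\le\Lambda_2\le\ldots$ are the min-max values of $E_\Omega(u)/\int_{\partial\Omega}u^2\,d\sigma$, where
\[
E_\Omega(u):=\int_\Omega|\nabla u|^2\,dx+\beta\int_{\partial\Omega}|\nabla_\tau u|^2\,d\sigma,
\]
on the space $H(\Omega)$ of functions in $H^1(\Omega)$ with trace in $H^1(\partial\Omega)$. We wish to maximise them at given volume. Since
\begin{equation}
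\label{eq:scaling}
\Lambda_k(t\Omega,\beta)=t^{-1}\Lambda_k(\Omega,\beta/t),
\end{equation}
we may take this volume to be that of the unit ball $B$, for which $\Lambda_1(B,\beta)=1+(N-1)\beta$.

When $\beta=0$ we have the Steklov problem, and the ball maximises $\Lambda_1$ by a theorem of Brock \cite{brock}. As $\beta\to\infty$, $\Lambda_k/\beta$ tends to the eigenvalue $\lambda_k(\partial\Omega)$ of $-\Delta_\tau$. The ball maximises $\lambda_1(\partial\Omega)$ among domains homeomorphic to it if $N=2$ and, by a theorem of Hersch \cite{hersch}, if $N=3$. Dambrine, Kateb and Lamboley \cite{dkl} conjectured that
\begin{equation}
\label{eq:conjecture}
\Lambda_1(\Omega,\beta)\le\Lambda_1(B,\beta)
\end{equation}
for every smooth $\Omega$ homeomorphic to $B$ with $|\Omega|=|B|$. They showed that the ball is a critical domain, and verified local maximality at second order for $N=2,3$. Bucur, Ferone, Nitsch and Trombetti \cite{bfnt} proved \eqref{eq:conjecture} for convex domains.

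For general domains the known upper bounds involve the isoperimetric ratio. For $I\ge1$ we therefore set
\[
S_k(\beta,I):=\sup\{\Lambda_k(\Omega,\beta):|\Omega|=|B|,\ |\partial\Omega|\le I|\partial B|\},
\]
and we write $S_k^0(\beta,I)$ if $\overline\Omega$ is also required to be diffeomorphic to $\overline B$. The bound for $S_1$ in \cite{dkl} grows linearly in $I$. So does the inequality of Colbois, El Soufi and Girouard \cite{ceg}, which in our normalisation reads
\begin{equation}
\label{eq:ceg}
\lambda_k(\partial\Omega)\le C\,I\,k^{2/(N-1)};
\end{equation}
see \cite{ndiaye} for related bounds on $\Lambda_k$.

In Section~\ref{sec:first} we show that for $N\ge3$ the conjecture fails for every $\beta>0$, and that $S_1$ and $S_1^0$ are both asymptotic to $\frac\beta4(\log I)^2$ as $I\to\infty$ (Theorem~\ref{th:first}). In Section~\ref{sec:plane} we show that for $N=2$ the answer depends on $\beta$ (Theorem~\ref{th:plane}). In Section~\ref{sec:higher} we determine $S_k$ and $S_k^0$ for $N\ge3$ up to dimensional constants (Theorem~\ref{th:higher}). In Section~\ref{sec:lb} we replace the factor $I$ in \eqref{eq:ceg} by $(1+\log I)^2$ and prove that this is optimal (Theorem~\ref{th:lb}).

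The paper of Kennedy \cite{kennedy} treats a different Wentzell problem, in which the eigenvalue occurs both in the equation and in the boundary condition. Freezing it in the boundary condition gives a Robin problem, from which inequalities can be transferred back, and the second Robin eigenvalue is bounded from below by working on one nodal domain. Problem \eqref{eq:problem} is not of this kind, but it becomes so in the limit when many thin cylindrical cavities are removed from a ball. The walls of the cavities supply both mass and conductivity, and we can choose their density and direction so that the frozen Robin problem has a large spectral gap.

\begin{remark}
(i) Domains are connected, bounded and of class $C^\infty$. We write $\sigma$ for surface measure, $|\partial\Omega|=\sigma(\partial\Omega)$, $B(x,r)$ for open balls and $B_r=B(0,r)$. Constants $c,C>0$ depend only on $N$ unless stated otherwise.

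(ii) We use several known ideas. Girouard, Henrot and Lagac\'e \cite{ghl} produced interior mass in the Steklov problem by perforation (see also \cite{gkl}), and Fraser and Schoen \cite{fs} joined boundary components by thin tubes. The relation between spectral gaps and exponential growth goes back to Brooks \cite{brooks} and Gromov and Milman \cite{gm}. Our examples resemble the pumpkin chains and flowers of quantum graph theory \cite{kkmm}.
\end{remark}

\section{The first eigenvalue in three and more dimensions}
\label{sec:first}

Throughout this section $N\ge3$ and $\beta>0$.

\begin{theorem}
\label{th:first}
\begin{itemize}
\item[(i)] $S_1^0(\beta,I)>\Lambda_1(B,\beta)$ for every $I>1$.
\item[(ii)] There is $I_0=I_0(N)$ such that $S_1^0(\beta,I)\ge\frac\beta4(\log I)^2$ for $I\ge I_0$.
\item[(iii)] $S_1(\beta,I)\le(\frac\beta4+o(1))(\log I)^2$ as $I\to\infty$.
\end{itemize}
\end{theorem}

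\begin{remark}
By (ii), $\Lambda_1$ is unbounded on the class of domains in the conjecture. By (i), there are counterexamples with arbitrarily small isoperimetric deficit. They are not smooth perturbations of the ball, so there is no conflict with the local result of \cite{dkl}.
\end{remark}

We first describe the limit problem. Let $W$ be a field of nonnegative symmetric $N\times N$ matrices on $B$. We call $W$ \emph{admissible} if it is uniformly continuous on each of finitely many disjoint open sets which fill $B$ up to a null set. For $u\in H(B)$ put
\begin{align*}
E_W(u)&:=E_B(u)+\beta\int_BW\nabla u\cdot\nabla u\,dx,\\
M_W(u)&:=\int_{\partial B}u^2\,d\sigma+\int_B(\tr W)u^2\,dx.
\end{align*}
The form $E_W+M_W$ is coercive on $H(B)$ and $M_W$ is compact. Hence the min-max values $0=\Lambda_0(W)<\Lambda_1(W)\le\ldots$ of $E_W/M_W$ are the eigenvalues of
\[
\begin{aligned}
-\divergence((\Id+\beta W)\nabla u)&=\Lambda(\tr W)u&&\text{in $B$},\\
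-\beta\Delta_\tau u+(\Id+\beta W)\nabla u\cdot\nu&=\Lambda u&&\text{on $\partial B$}.
\end{aligned}
\]

\begin{proposition}
\label{prop:realise}
If $W$ is admissible and $I>1+|\partial B|^{-1}\int_B\tr W\,dx$, then $S_k^0(\beta,I)\ge\Lambda_k(W)$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $W$. The number $\Lambda_k(W)$ is continuous under uniform convergence of $W$. So we may assume that $W$ is constant on each of finitely many disjoint open sets $A$ which fill $B$ up to a null set.

\emph{Step 1: the cavities.} In each $A$ use orthonormal coordinates in which $W=\operatorname{diag}(w_1,\ldots,w_N)$. For small $h>0$ let $A_h$ be the union of those closed cubes of the grid $h\mathbb Z^N$ which lie in $A$ at distance more than $h$ from $\partial A$. For each $i$ with $w_i>0$, take the lines in direction $e_i$ through the points of
\[
h\mathbb Z^N+\frac{(2i-1)h}{2N}(1,\ldots,1).
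\]
Since $N\ge3$, any two lines of different directions have a coordinate which is constant on both, and so they are at least $h/N$ apart. The lines meet $A_h$ in finitely many segments. Surround each segment in direction $e_i$ by a solid cylinder of radius $\varepsilon_i$, where
\[
|\mathbb S^{N-2}|\,\varepsilon_i^{N-2}\,h=w_ih^N.
\]
Close both ends with copies of a fixed cap scaled by $\varepsilon_i$, so as to obtain a smooth convex body. As $\varepsilon_i=o(h)$, these bodies are disjoint for small $h$. Removing them all from $B$ leaves a domain $\Omega_h$ with $|\Omega_h|\to|B|$.

Let $\Gamma_{h,i}$ be the union of the lateral surfaces in direction $e_i$ in $A$. It has area $w_ih^N$ in each cube of $A_h$, so its surface measure converges weakly to $w_i1_A\,dx$. The caps have total area $O(\max_i\varepsilon_i/h)$. Thus
\[
\mu_h:=\sigma|_{\partial\Omega_h}\rightharpoonup\sigma|_{\partial B}+(\tr W)\,dx.
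\]
Moreover $\mu_h(B(x,t))\le Ct^{N-1}$ for all $x$ and $t$. For $t\le h$ this holds because $B(x,t)$ meets a bounded number of cavities, each of them convex. For $t\ge h$ it holds because the cavities have area $O(h^N)$ in each cube and bounded total area.

\emph{Step 2: $\liminf_{h\to0}\Lambda_k(\Omega_h,\beta)\ge\Lambda_k(W)$.} We may assume the lower limit is finite and pass to a sequence realising it. Take eigenfunctions $u_h^0,\ldots,u_h^k$ for $\Lambda_0,\ldots,\Lambda_k$, orthonormal in $L^2(\mu_h)$, and extend them to $B$ by Lemma~\ref{lemma:extension}. Their gradients are bounded in $L^2(B)$. After subtracting their means over $B$ they are therefore bounded in $H^1(B)$, and in $L^2(\mu_h)$ by \eqref{eq:trace}. It follows that the means are bounded too. So along a subsequence $u_h^j\rightharpoonup u^j$ in $H^1(B)$, and by Lemma~\ref{lemma:trace} the $u^j$ are orthonormal for $M_W$.

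Let $u_h\rightharpoonup u$ be a fixed linear combination of these functions. It suffices to prove that $u\in H(B)$ and $E_W(u)\le\liminf E_{\Omega_h}(u_h)$. We have $1_{\Omega_h}\nabla u_h\rightharpoonup\nabla u$ in $L^2(B)$ and $u_h\rightharpoonup u$ in $H^1(\partial B)$, which accounts for the term $E_B(u)$. Now let $\varphi\in C_c^\infty(A)$. For small $h$ its support avoids the ends of the cylinders. Integrating by parts along them and applying Lemma~\ref{lemma:trace} gives
\begin{align*}
\int_{\Gamma_{h,i}}|\nabla_\tau u_h|^2\,d\sigma
&\ge\int_{\Gamma_{h,i}}(2\varphi\,\partial_iu_h-\varphi^2)\,d\sigma
=-\int_{\Gamma_{h,i}}(2u_h\partial_i\varphi+\varphi^2)\,d\sigma\\
&\longrightarrow w_i\int_A(2\varphi\,\partial_iu-\varphi^2)\,dx.
\end{align*}
Letting $\varphi\to\partial_iu$ in $L^2(A)$ and summing over $i$ and $A$, we obtain the remaining term of $E_W(u)$.

\emph{Step 3: the topology.} Fix $h$. Since $N\ge3$, we can join each cavity to $\partial B$ by a smooth arc in $\Omega_h$, so that the arcs are disjoint and meet $\partial\Omega_h$ orthogonally. Remove the tubes of radius $\delta$ about these arcs, round their mouths at scale $\delta$, and call the resulting subdomain $\Omega_{h,\delta}$. Its complement in $\R^N\cup\{\infty\}$ is a boundary connected sum of closed balls, hence a smoothly embedded closed ball. By the disc theorem \cite{palais}, a diffeomorphism of the sphere carries such a ball onto a round one. So $\overline{\Omega_{h,\delta}}$ is diffeomorphic to $\overline B$.

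As $\delta\to0$, the volume and area of the tubes tend to zero, and the boundary measures satisfy a bound $Ct^{N-1}$ on balls of radius $t$, with $C$ independent of $\delta$. The compactness argument of Step~2 therefore applies with $\Omega_h$ in place of $B$. The tangential energy is lower semicontinuous on the part of $\partial\Omega_h$ outside any neighbourhood of the endpoints of the arcs. These finitely many points are removable for $H^1(\partial\Omega_h)$, as $N-1\ge2$. Hence $\liminf_{\delta\to0}\Lambda_k(\Omega_{h,\delta},\beta)\ge\Lambda_k(\Omega_h,\beta)$.

Finally choose $\delta=\delta(h)$ sufficiently small and dilate $\Omega_{h,\delta}$ to volume $|B|$. The dilation factor $t\ge1$ tends to $1$, and by \eqref{eq:scaling} it multiplies the eigenvalues by at least $t^{-2}$. The boundary area tends to $|\partial B|+\int_B\tr W\,dx<I|\partial B|$.
\end{proof}

We now freeze the eigenvalue in the boundary condition and pass to a nodal domain (compare \cite[Sections~2 and~4]{kennedy}). For $t>0$ consider the following inequality for the Robin form with parameter $-t$:
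\begin{equation}
\label{eq:robin}
\int_BW\nabla u\cdot\nabla u\,dx-t\int_{\partial B}u^2\,d\sigma\ge t\int_B(\tr W)u^2\,dx.
\end{equation}

\begin{lemma}
\label{lemma:freeze}
Let $W$ be admissible.
\begin{itemize}
\item[(i)] If \eqref{eq:robin} holds on a subspace of $H(B)$ of codimension at most $k$, then $\Lambda_k(W)\ge\beta t$.
\item[(ii)] Let $0<\delta<1$. If \eqref{eq:robin} holds for all $u\in H(B)$ which vanish on at least half of $B_\delta$, then $\Lambda_1(W)\ge\beta t$.
\end{itemize}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:robin} implies $E_W(u)\ge\beta tM_W(u)$, so (i) follows from the min-max principle. For (ii), let $\psi$ be an eigenfunction for $\Lambda_1(W)$. It is $M_W$-orthogonal to the constants, so $M_W(\psi^\pm)>0$. Testing the equation with $\psi^\pm$ gives $E_W(\psi^\pm)=\Lambda_1(W)M_W(\psi^\pm)$, and one of $\psi^\pm$ vanishes on at least half of $B_\delta$.
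\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:first}]
Write $\Lambda_B=1+(N-1)\beta$.

(i) Choose $\delta<1$ with $\beta(N-1)\delta^{-2}>N\Lambda_B$, and let $W=\theta1_{B_\delta}\Id$ with $\theta>0$ small. By Proposition~\ref{prop:realise} it suffices to show that $q:=E_W-\Lambda_BM_W$ is positive on every $u\ne0$ with mean zero on $\partial B$. Write $u=u_0+u_1$, where $u_0$ is the spherical mean of $u$. Then $q(u)=q(u_0)+q(u_1)$. Since $u_0\in H_0^1(B)$, for small $\theta$ we have $q(u_0)>0$ unless $u_0=0$. Poincar\'e's inequality on spheres gives
\[
q(u_1)\ge\Bigl(E_B(u_1)-\Lambda_B\int_{\partial B}u_1^2\,d\sigma\Bigr)
+\theta\Bigl(\frac{\beta(N-1)}{\delta^2}-N\Lambda_B\Bigr)\int_{B_\delta}u_1^2\,dx.
\]
The first bracket is nonnegative and vanishes only for linear $u_1$. So $q(u_1)>0$ unless $u_1=0$.

(ii) By the Poincar\'e and trace inequalities there is $C_0=C_0(N)$ such that
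\begin{equation}
\label{eq:core}
\delta^{-2}\int_{B_\delta}u^2\,dx+\delta^{-1}\int_{\partial B_\delta}u^2\,d\sigma\le C_0\int_{B_\delta}|\nabla u|^2\,dx
\end{equation}
whenever $u$ vanishes on at least half of $B_\delta$. Put $K=\log I$ and
\[
t=\frac{K^2}4,\qquad\delta^2=\frac2{NC_0K^2},\qquad p(r)=\frac K2e^{K(1-r)},\qquad w_0=C_0Kp(\delta)\delta^{2-N}.
\]
For large $I$ we have $\delta<1$. Define
\[
W(x)=\begin{cases}w_0\,\Id&\text{if $|x|<\delta$},\\ p(|x|)\,|x|^{-N-1}\,x\otimes x&\text{if $\delta<|x|<1$}.\end{cases}
\]
For $v\in H^1(\delta,1)$, expand $\int_\delta^1p\,(v'-Kv/2)^2\,dr\ge0$ and use $p'=-Kp$. This gives
\[
\int_\delta^1p\,v'^2\,dr+\frac K2p(\delta)v(\delta)^2\ge t\Bigl(\int_\delta^1p\,v^2\,dr+v(1)^2\Bigr).
\]
Applying this on every ray, we obtain
\begin{multline*}
\int_{B\setminus B_\delta}W\nabla u\cdot\nabla u\,dx+\frac{w_0}{2C_0\delta}\int_{\partial B_\delta}u^2\,d\sigma\\
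\ge t\int_{B\setminus B_\delta}(\tr W)u^2\,dx+t\int_{\partial B}u^2\,d\sigma.
\end{multline*}
In $B_\delta$ we have $t\tr W=w_0/(2C_0\delta^2)$. Adding $w_0/(2C_0)$ times \eqref{eq:core} therefore yields \eqref{eq:robin}, and $\Lambda_1(W)\ge\beta K^2/4$ by Lemma~\ref{lemma:freeze}(ii). Finally,
\[
\int_B\tr W\,dx\le\tfrac12|\partial B|e^K+|B|e^K\le\tfrac56I|\partial B|,
\]
so Proposition~\ref{prop:realise} applies if $I>6$.

(iii) Let $\Omega$ compete in $S_1(\beta,I)$, put $\Lambda=\Lambda_1(\Omega,\beta)$, and place the centroid of $\partial\Omega$ at the origin. Testing with the coordinate functions gives
\begin{equation}
\label{eq:coordinates}
\Lambda\int_{\partial\Omega}|x|^2\,d\sigma\le N|B|+(N-1)\beta|\partial\Omega|\le\Lambda_B|\partial\Omega|.
\end{equation}
Fix $0<\varepsilon<1/3$ and set
\[
\kappa=\frac{\log I}{2(1-3\varepsilon)},\qquad f(x)=\bigl(e^{\kappa\min\{|x|,1-\varepsilon\}}-e^{\kappa\varepsilon}\bigr)^+.
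\]
Let $\|\cdot\|$ be the norm of $L^2(\partial\Omega)$. As $f$ vanishes on $B_\varepsilon$, the Cauchy--Schwarz inequality and \eqref{eq:coordinates} give
\[
\frac{\Lambda}{|\partial\Omega|}\Bigl(\int_{\partial\Omega}f\,d\sigma\Bigr)^2\le\Lambda_B\varepsilon^{-2}\|f\|^2.
\]
Testing with $f$ minus its boundary mean, we find
\begin{equation}
\label{eq:agmon}
(\Lambda-\Lambda_B\varepsilon^{-2})\|f\|^2\le E_\Omega(f)\le C\kappa e^{2\kappa(1-\varepsilon)}+\beta\kappa^2\|f+e^{\kappa\varepsilon}\|^2.
\end{equation}
The isoperimetric inequality for $\Omega\cup B_{1-\varepsilon}$ shows that $\sigma(\partial\Omega\setminus B_{1-\varepsilon})\ge|\partial B|-|\partial B_{1-\varepsilon}|$. So $\|f\|^2\ge c(\varepsilon)e^{2\kappa(1-\varepsilon)}$ for large $I$. On the other hand,
\[
\|e^{\kappa\varepsilon}\|^2\le I|\partial B|e^{2\kappa\varepsilon}=|\partial B|e^{2\kappa(1-2\varepsilon)}=o(\|f\|^2).
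\]
Thus \eqref{eq:agmon} gives $\Lambda\le(1+o(1))\beta\kappa^2$ as $I\to\infty$, uniformly in $\Omega$. Now let $\varepsilon\to0$.
\end{proof}

\section{The first eigenvalue in the plane}
\label{sec:plane}

In this section $N=2$ and $\Omega$ is a simply connected domain of area $\pi$.

\begin{theorem}
\label{th:plane}
\begin{itemize}
\item[(i)] If $0<\beta\le\beta_0:=e^{-16\pi}/16$, then $\Lambda_1(\Omega,\beta)\le1+\beta$, with equality only if $\Omega$ is a disc.
\item[(ii)] For every $\beta>0$,
\[
\frac{\pi^2}4\beta\le\sup_\Omega\Lambda_1(\Omega,\beta)\le\frac{\pi^2}4\beta+\frac{\pi^3}8.
\]
In particular, \eqref{eq:conjecture} fails if $\beta>4/(\pi^2-4)$.
\end{itemize}
\end{theorem}

\begin{remark}
It follows that no domain is a maximiser for all $\beta$, as happens for the higher Robin eigenvalues in \cite[Section~3]{kennedy}. We have not tried to optimise $\beta_0$, and we do not decide \eqref{eq:conjecture} for $\beta_0<\beta\le4/(\pi^2-4)$.
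\end{remark}

Simple connectedness enters through the next lemma, which lets us argue as on a metric tree (compare \cite{rohleder}).

\begin{lemma}
\label{lemma:tree}
Let $g(x)=x_1$ or $g(x)=|x|$, and let $a,b\in\partial\Omega$ satisfy $g(a)<g(b)$. There is a function $\psi$ on $\overline\Omega$ with $\psi(a)=g(a)$ and $\psi(b)=g(b)$ which is $1$-Lipschitz for the path metric, locally constant on $\{\psi\ne g\}$, and monotone on both arcs of $\partial\Omega$ from $a$ to $b$. In particular, for Lipschitz $f$,
\begin{equation}
\label{eq:tree}
\int_{\partial\Omega}|\nabla_\tau f(\psi)|^2\,d\sigma\le2\int_{g(a)}^{g(b)}f'^2\,dt,\qquad
\int_{\partial\Omega}f(\psi)^2\,d\sigma\ge2\int_{g(a)}^{g(b)}f^2\,dt.
\end{equation}
\end{lemma}

\begin{proof}
For $g(a)<t<g(b)$ let $A_t$ be the component of $\overline\Omega\cap\{g<t\}$ containing $a$, and let $U_t$ be the component of $\overline\Omega\setminus\overline{A_t}$ containing $b$. The sets $U_t$ decrease with $t$, and the relative boundary of $U_t$ lies in $\{g=t\}$. Put $\psi(x)=\sup\{t:x\in U_t\}$, with $\psi(x)=g(a)$ if there is no such $t$. Every number strictly between $\psi(x)$ and $\psi(y)$ is then a value of $g$ on every path from $x$ to $y$ in $\overline\Omega$. This gives the Lipschitz bound. It also shows that $\psi$ is constant on any path-connected neighbourhood on which $\psi$ and $g$ have disjoint ranges.

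For almost every $t$, the curve $\{g=t\}$ meets $\partial\Omega$ transversally, and so it meets $\overline\Omega$ in finitely many disjoint crosscuts. Each crosscut separates the Jordan domain $\overline\Omega$, and $U_t$ is the far side of one of those bordering $A_t$. Hence $U_t\cap\partial\Omega$ is an arc containing $b$ but not $a$, which proves monotonicity. Since $|\nabla_\tau\psi|\le1$, \eqref{eq:tree} follows by a change of variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}(i)]
Suppose $\Lambda_1(\Omega,\beta)\ge1+\beta$, and place the centroid of $\partial\Omega$ at the origin. We must show $\Omega=B$. Let $\rho=\sqrt{\beta_0}=e^{-8\pi}/4$, and choose $b\in\partial\Omega$ with $|b|\ge1$. We first prove
\begin{equation}
\label{eq:short}
\sigma(\partial\Omega\cap B_\rho)\le3.
\end{equation}
If not, $\partial\Omega\cap B_\rho$ contains $n=\lceil1/(2\rho)\rceil\le1/\rho$ points $a_j$ at mutual arclength distance at least $2\rho$. Let $\psi_j$ be given by Lemma~\ref{lemma:tree} for $g=|x|$, $a_j$ and $b$. Define $\chi(t)=(8\pi)^{-1}\log(t/(2\rho))$ on $[2\rho,1/2]$, extended by $0$ on the left and $1$ on the right, and let $u=\min_j\chi(\psi_j)$. Then $|\nabla u|\le\chi'(|x|)$ almost everywhere, so by \eqref{eq:tree}
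\[
E_\Omega(u)\le\frac14+2n\beta\int\chi'^2\,dt\le\frac14+\frac\beta{64\pi^2\rho^2}\le\frac12.
\]
We have $u=0$ within arclength $\rho$ of each $a_j$, and $u=1$ within arclength $1/2$ of $b$. Both sets have length at least $1$, so $\int_{\partial\Omega}(u-z)^2\,d\sigma\ge1/2$ for every $z\in\R$. This gives $\Lambda_1\le1$, a contradiction.

Now put $\gamma=\beta/(1+\beta)<\rho^2$ and $w=(|x|^2-\gamma)^+$. The first inequality in \eqref{eq:coordinates} also holds for $N=2$, and gives $\int_{\partial\Omega}(|x|^2-\gamma)\,d\sigma\le2\pi(1-\gamma)$. With \eqref{eq:short} it follows that
\begin{equation}
\label{eq:weight}
\int_{\partial\Omega}w\,d\sigma\le2\pi(1-\gamma)+\gamma\,\sigma(\partial\Omega\cap B_{\sqrt\gamma})\le2\pi.
\end{equation}
As in \cite{bdr}, we apply the divergence theorem to a radial field, here $X=wx/|x|$. Since $\int_B\divergence X\,dx=2\pi(1-\gamma)$, we obtain
\begin{multline}
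\label{eq:deficit}
\Bigl(\int_\Omega\divergence X\,dx-\int_B\divergence X\,dx\Bigr)+\int_{\partial\Omega}w\Bigl(1-\frac{x\cdot\nu}{|x|}\Bigr)d\sigma\\
\le\gamma\,\sigma(\partial\Omega\cap B_{\sqrt\gamma}).
\end{multline}
The function $\divergence X$ equals $0$ for $|x|<\sqrt\gamma$ and $3|x|-\gamma/|x|$ for $|x|>\sqrt\gamma$. It is nondecreasing in $|x|$, strictly so near $|x|=1$. Hence the first bracket is nonnegative and vanishes only if $\Omega=B$. We are therefore done if $\partial\Omega$ misses $B_{\sqrt\gamma}$.

Otherwise $\partial\Omega$ crosses the annulus $\{1/2<|x|<1\}$ at least twice. Let $\Gamma$ be its part in this annulus, and let $r'$ be the arclength derivative of $|x|$. Then $\int_\Gamma|r'|\,d\sigma\ge1$. Since $w\ge1/8$ on $\Gamma$, \eqref{eq:weight} gives $\sigma(\Gamma)\le16\pi$. As $1-x\cdot\nu/|x|\ge r'^2/2$, the left side of \eqref{eq:deficit} is at least $\frac1{16}\int_\Gamma r'^2\,d\sigma\ge1/(256\pi)$. This exceeds $3\gamma$, contradicting \eqref{eq:short}.
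\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}(ii)]
Let $d\ge2$ be the diameter of $\Omega$, attained at $a=(0,0)$ and $b=(d,0)$. Apply Lemma~\ref{lemma:tree} with $g=x_1$ and let $u=\cos(\pi\psi/d)$. By \eqref{eq:tree}, $E_\Omega(u)\le\pi^3/d^2+\beta\pi^2/d$, while $\int_{\partial\Omega}(u-z)^2\,d\sigma\ge d$ for every $z\in\R$. This gives the upper bound.

For the lower bound fix $m\ge3$, put $\theta_j=2\pi j/m$, and let $\varepsilon$ be small. Take the union, over $1\le j\le m$, of the sectors
\[
\{re^{i\theta}:\varepsilon<r<1,\ |\theta-\theta_j|<\pi/m-\varepsilon\}
\]
and of the $\varepsilon^2$-neighbourhoods of the segments $[0,2\varepsilon]e^{i\theta_j}$, which we call stems. Rounding the corners slightly gives a simply connected domain $\Omega_\varepsilon$ of area $\pi-O(\varepsilon)$. The points $p_1,\ldots,p_m$ where neighbouring stems part divide $\partial\Omega_\varepsilon$ into $m$ arcs of length $\ell=2+2\pi/m+O(\varepsilon)$.

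Suppose $E_{\Omega_\varepsilon}(u)\le1$ and $u(p_1)=0$. Each stem has a cross-section, at distance between $\varepsilon/2$ and $3\varepsilon/4$ from the origin, over which the integral of $|\nabla u|^2$ is at most $4/\varepsilon$. The values of $u$ at its ends differ by at most $\sqrt{8\varepsilon}$. These ends lie within arclength $\varepsilon$ of two consecutive points $p_j,p_{j+1}$, so
\[
|u(p_j)-u(p_{j+1})|\le\sqrt{8\varepsilon}+2\sqrt{\varepsilon/\beta}.
\]
Thus the function $v$ on $\partial\Omega_\varepsilon$ which agrees with $u$ at the $p_j$ and is linear in arclength between them is $O(\sqrt\varepsilon)$. By the Dirichlet Poincar\'e inequality on each arc, in $L^2(\partial\Omega_\varepsilon)$ we have
\[
\|u-v\|\le\frac\ell\pi\|\nabla_\tau(u-v)\|\le\frac\ell\pi\|\nabla_\tau u\|\le\frac\ell{\pi\sqrt\beta}.
\]
Only one linear condition was imposed on $u$, so
\[
\liminf_{\varepsilon\to0}\Lambda_1(\Omega_\varepsilon,\beta)\ge\frac{\pi^2\beta}{(2+2\pi/m)^2}.
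\]
Dilate to area $\pi$ and let $m\to\infty$.
\end{proof}

\section{On the higher eigenvalues of the Wentzell--Laplace operator}
\label{sec:higher}

From now on $N\ge3$ and $L:=1+\log I$.

\begin{theorem}
\label{th:higher}
For $k\ge1$, $\beta>0$ and $I\ge1$ put
\[
\Phi=k^{1/(N-1)}+\beta\,k^{2/(N-1)}L^2.
\]
Then $c\,\Phi\le S_k^0(\beta,I)\le S_k(\beta,I)\le C\,\Phi$, where $c$ and $C$ depend only on $N$.
\end{theorem}

For the upper bound we need many balls in which the growth of the boundary measure is controlled.

\begin{lemma}
\label{lemma:balls}
Let $|\Omega|=|B|$, $|\partial\Omega|\le I|\partial B|$ and $0<r\le1$. There are at least $cr^{1-N}$ disjoint balls $B(x,3r)$ for which $m(t):=\sigma(\partial\Omega\cap B(x,t))$ satisfies
\begin{equation}
\label{eq:balls}
m(r)>0,\qquad|\Omega\cap B(x,3r)|\le Cr\,m(r),\qquad m(3r)\le CI\,m(r).
\end{equation}
\end{lemma}

\begin{proof}
Tile $\R^N$ by a grid of cubes $Q$ of side $r/(2\sqrt N)$, with centres $x_Q$. The ball $B(x_Q,r)$ contains $Q$ and the cubes sharing a face with it. Each ball $B_Q=B(x_Q,3r)$ meets at most $C_1=C_1(N)$ such balls, itself included. So it suffices to find $cr^{1-N}$ centres satisfying \eqref{eq:balls}, without regard to disjointness. Call $Q$ full if $|\Omega\cap Q|>|Q|/2$.

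Suppose the full cubes contain at least half of $\Omega$, so that there are at least $cr^{-N}$ of them. By the Loomis--Whitney inequality they meet at least $cr^{1-N}$ columns in some coordinate direction. The last full cube in such a column and its successor form a box, of which $\Omega$ occupies between $1/4$ and $3/4$. The relative isoperimetric inequality gives $m(r)\ge cr^{N-1}$ at the centre of this cube. Since $\sum_Q\sigma(\partial\Omega\cap B_Q)\le C_1|\partial\Omega|$, at least half of these centres also have $m(3r)\le CIr^{N-1}$. They satisfy \eqref{eq:balls}.

Suppose instead that the cubes which are not full contain at least half of $\Omega$. For these, the relative isoperimetric inequality gives $|\Omega\cap Q|\le Cr\,m(r)$. Discard those for which
\[
|\Omega\cap Q|\le\frac{|\Omega\cap B_Q|}{8C_1}\qquad\text{or}\qquad|\Omega\cap Q|\le\frac{|\Omega|\,\sigma(\partial\Omega\cap B_Q)}{8C_1|\partial\Omega|}.
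\]
The discarded cubes contain at most a quarter of $\Omega$. So at least $cr^{-N}\ge cr^{1-N}$ cubes remain, and their centres satisfy \eqref{eq:balls}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:higher}]
Choose $r=ck^{-1/(N-1)}$ so that Lemma~\ref{lemma:balls} provides $k+1$ balls. For the upper bound it suffices to find, for each ball, a Lipschitz function $f$ vanishing outside it, with nonzero trace and
\begin{equation}
\label{eq:cutoff}
E_\Omega(f)\le C\Bigl(\frac1r+\frac{\beta L^2}{r^2}\Bigr)\int_{\partial\Omega}f^2\,d\sigma.
\end{equation}
For $r\le s<t\le3r$, let $f$ equal $1$ on $B(x,s)$, vanish outside $B(x,t)$, and be linear in the radius in between. By \eqref{eq:balls} its Rayleigh quotient is at most
\[
\frac{Cr\,m(r)+\beta\,m(t)}{(t-s)^2\,m(s)}.
\]
If $m(2r)\le L^2m(r)$, then $s=r$ and $t=2r$ give \eqref{eq:cutoff}. Otherwise divide $[2r,3r]$ into $n=\lceil L\rceil$ equal intervals. Since $m(3r)/m(2r)\le CI\le Ce^n$, one of them, say $[s,t]$, has $m(t)\le Cm(s)$. As $m(s)\ge L^2m(r)$ and $t-s\ge r/(2L)$, we again have \eqref{eq:cutoff}.

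We turn to the lower bound. The eigenvalues of $B$ are $j+\beta j(j+N-2)$, $j\ge0$, with the multiplicities of the spherical harmonics of degree $j$. Hence
\[
S_k^0(\beta,I)\ge\Lambda_k(B,\beta)\ge c\bigl(k^{1/(N-1)}+\beta k^{2/(N-1)}\bigr).
\]
It remains to prove $S_k^0\ge c\beta k^{2/(N-1)}L^2$ when $I$ exceeds a dimensional constant.

Let $r=\min\{1,(2N/k)^{1/(N-1)}\}$ and let $P$ be a maximal $2r$-separated subset of $\{|x|=1-r\}$; thus $P=\{0\}$ if $r=1$. The balls $B(p,r)$, $p\in P$, are disjoint, and comparing volumes gives $\#P\le2Nr^{1-N}$. In all cases $\#P\le k$, and every point of $\partial B$ is within $3r$ of $P$. Put $K=\frac14\log I$, which we may assume is at least $2N$, and
\[
\ell=r/K,\qquad w(x)=\ell^{-1}e^{(3r-\dist(x,P))/\ell},\qquad W=w\,\Id.
\]
Then $\int_B\tr W\,dx\le Cr^{1-N}\ell^{N-1}e^{3K}\le CI^{3/4}$, so Proposition~\ref{prop:realise} applies for large $I$.

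Let $u\in H(B)$ have mean zero on each ball $D_p=B(p,2N\ell)$. The Voronoi cell $V$ of $p$ in $B$ is convex and contains $D_p$. On $V$ consider the field
\[
X=\frac{w\,(x-p)}{\max\{|x-p|,2N\ell\}}.
\]
We have $\divergence X\le-w/(2\ell)$ outside $D_p$ and $\divergence X\le w/(2\ell)$ inside. Also $X\cdot\nu\ge0$ on $\partial V$ by convexity. On $\partial V\cap\partial B$ we have $(x-p)\cdot\nu\ge r$ and $|x-p|\le3r$, so $X\cdot\nu\ge1/(3\ell)$ there. The divergence theorem for $u^2X$ gives
\[
\frac13\int_{\partial V\cap\partial B}u^2\,d\sigma+\frac12\int_Vwu^2\,dx\le\int_{D_p}wu^2\,dx+2\ell\int_Vw|u||\nabla u|\,dx.
\]
On $D_p$ the weight varies by a factor of at most $e^{2N}$, so Poincar\'e's inequality bounds the first term on the right by $C\ell^2\int_{D_p}w|\nabla u|^2\,dx$. For the second we use $2\ell|u||\nabla u|\le\frac14u^2+4\ell^2|\nabla u|^2$. Summing over $p$ yields \eqref{eq:robin} with $t=c\ell^{-2}$. By Lemma~\ref{lemma:freeze}(i), $\Lambda_k(W)\ge c\beta K^2r^{-2}\ge c\beta k^{2/(N-1)}L^2$.
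\end{proof}

\section{On the eigenvalues of the Laplace--Beltrami operator}
\label{sec:lb}

Let $T_k(I)$ be the supremum of $\lambda_k(\partial\Omega)$, where $\lambda_0=0$, over all domains with $|\Omega|=|B|$ and $|\partial\Omega|\le I|\partial B|$.

\begin{theorem}
\label{th:lb}
For $N\ge3$, $k\ge1$ and $I\ge1$,
\[
c\,k^{2/(N-1)}(1+\log I)^2\le T_k(I)\le C\,k^{2/(N-1)}(1+\log I)^2.
\]
\end{theorem}

\begin{remark}
In particular $\lambda_1(\partial\Omega)$ cannot be bounded in terms of the enclosed volume. Here the topology is unrestricted; for $N=3$ the statement would be false for spheres, by \cite{hersch}. The cavities of Section~\ref{sec:first} communicate only through the interior of $\Omega$, so a different construction is needed.
\end{remark}

\begin{proof}
Since $\beta\lambda_k(\partial\Omega)\le\Lambda_k(\Omega,\beta)$, the upper bound follows from Theorem~\ref{th:higher} on dividing by $\beta$ and letting $\beta\to\infty$. The ball gives the lower bound for bounded $I$, so we assume $I$ is large.

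Let $K\ge1$ be an integer and $m=\max\{1,\lfloor(k/(2N))^{1/(N-1)}\rfloor\}$. Divide the cube $Q=(0,mK)^N$ into \emph{boxes} of side $K$. At most $\min\{k,2Nm^{N-1}\}$ of them touch $\partial Q$. Divide each of these into unit \emph{blocks}, indexed by $b\in\{0,\ldots,K-1\}^N$. Divide the block $b$ into \emph{cells} of side $s=2^{-|b|}$, where $|b|=\sum_ib_i$. Two cells in the same box are \emph{neighbours} if a face of one lies in a face of the other; their sides then have ratio $1$ or $2$.

From each cell remove the concentric cube of side $9s/10$, with its edges rounded at scale $s/100$ according to a fixed model. Join the cavities of any two neighbours by a straight round tunnel, perpendicular to the smaller of the two faces and through its centre, whose radius is one twentieth of the side of that face. Drill such a tunnel also through each face of a cell lying in $\partial Q$. Round the mouths of the tunnels according to a fixed model. Finally round the edges of $Q$ convexly, at a scale much smaller than any cell. We obtain a domain $\Omega$ with
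\begin{equation}
\label{eq:foam}
|\Omega|\ge c(mK)^N,\qquad|\partial\Omega|\le Cm^{N-1}\sum_b2^{|b|}\le Cm^{N-1}2^{NK}.
\end{equation}

Assign the outer boundary to the faces of the cells by radial projection onto $\partial Q$, and let $\Sigma$ be the part of $\partial\Omega$ belonging to one box. We claim that
\begin{equation}
\label{eq:box}
\min_{z\in\R}\int_\Sigma(u-z)^2\,d\sigma\le C\mathcal E,\qquad\text{where }\mathcal E:=\int_\Sigma|\nabla_\tau u|^2\,d\sigma.
\end{equation}
Consider a tunnel wall together with the two cavity walls it joins, or the cavity wall and outer face it joins. After scaling by $1/s$, this surface is uniformly bi-Lipschitz to one of finitely many compact Lipschitz manifolds, which are connected because $N\ge3$. It therefore satisfies a Poincar\'e inequality with constant $Cs^2$. Let $u_q$ be the mean of $u$ over the cavity wall of the cell $q$. Let $\Sigma_q$ be this wall together with the adjoining tunnels and outer faces. As these sets have bounded overlap,
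\begin{equation}
\label{eq:cells}
\sum_q\int_{\Sigma_q}(u-u_q)^2\,d\sigma+\sum_{q\sim q'}s_q^{N-3}(u_q-u_{q'})^2\le C\mathcal E,
\end{equation}
where $q\sim q'$ denotes neighbours.

Next let $u_b$ be the average of the $u_q$ in the block $b$. A rectangular grid with at most $n$ points on each side satisfies the discrete Poincar\'e inequality with constant $Cn^2$. Apply this to each block. Apply it also to each pair of adjacent blocks, after splitting every cell of the coarser one into $2^N$ cells carrying the same value. A block has $s^{-N}$ cells and $s^{-1}=2^{|b|}$, so \eqref{eq:cells} gives
\begin{equation}
\label{eq:blocks}
\sum_b\sum_{q\subset b}s_q^{N-1}(u_q-u_b)^2+\sum_{b\sim b'}2^{|b|}(u_b-u_{b'})^2\le C\mathcal E.
\end{equation}
For real numbers $a_0,\ldots,a_{K-1}$ we have
\[
2^{i/2}|a_i-a_{K-1}|\le\sum_{j=i}^{K-2}2^{-(j-i)/2}\,2^{j/2}|a_j-a_{j+1}|.
\]
By Young's convolution inequality, the path with weights $2^i$ has a Poincar\'e constant independent of $K$. Poincar\'e inequalities pass to product measures, and so
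\[
\min_z\sum_b2^{|b|}(u_b-z)^2\le C\sum_{b\sim b'}2^{|b|}(u_b-u_{b'})^2.
\]
Together with \eqref{eq:cells} and \eqref{eq:blocks}, this proves \eqref{eq:box}.

The boundary $\partial\Omega$ is divided into at most $k$ parts satisfying \eqref{eq:box}, so $\lambda_k(\partial\Omega)\ge c$. Dilate $\Omega$ to volume $|B|$. By \eqref{eq:foam} we then have $\lambda_k\ge c(mK)^2$ and $|\partial\Omega|\le C2^{NK}|\partial B|$. It remains to take the largest $K$ with $C2^{NK}\le I$, and to note that $m\ge ck^{1/(N-1)}$.
\end{proof}

\appendix

\section{Some basic properties of perforated domains}

We record the two facts used in the proof of Proposition~\ref{prop:realise}.

\begin{lemma}
\label{lemma:extension}
Let $N\ge3$, and let $(D,D')$ be $(B,\Omega_h)$ or $(\Omega_h,\Omega_{h,\delta})$. There is a linear extension operator from $H^1(D')$ to $H^1(D)$ with
\[
\int_D|\nabla u|^2\,dx\le C\int_{D'}|\nabla u|^2\,dx.
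\]
Here $C$ is independent of small $h$ in the first case, and of small $\delta$ in the second.
\end{lemma}

\begin{proof}
Let $T$ be one of the removed cylinders or tubes, of radius $\varepsilon$. Surround it by a coaxial tube of radius $3\varepsilon$, prolonged by a fixed multiple of $\varepsilon$ at the ends, and intersect this with $D$. These larger tubes are disjoint. Cover each by pieces $G_i$ of length comparable to $\varepsilon$, such that only consecutive pieces overlap and they do so over a comparable length.

Since $N\ge3$, each $G_i\setminus T$ is connected, and after scaling by $1/\varepsilon$ it is a Lipschitz domain with uniform constants. Subtract from $u$ its mean over $G_i\setminus T$, extend, and add the mean back. This gives an extension $v_i$ to $G_i$ with $\|\nabla v_i\|_{L^2(G_i)}\le C\|\nabla u\|_{L^2(G_i\setminus T)}$. The difference $v_i-v_{i+1}$ vanishes on a fixed proportion of $G_i\cap G_{i+1}$, so its $L^2$ norm there is at most $C\varepsilon$ times that of its gradient. Patching the $v_i$ with a partition of unity whose gradients are $O(1/\varepsilon)$ proves the lemma.
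\end{proof}

If a measure $\mu$ satisfies $\mu(B(x,t))\le At^{N-1}$ for all $x$ and $t$, then $\int|v|\,d\mu\le CA\int|\nabla v|\,dx$ for all $v\in C_c^1(\R^N)$; see \cite{mz}. Let $D$ be a domain and suppose $\mu$ is supported in $\overline D$. Applying this inequality to the square of an extension of $v$, we obtain
\begin{equation}
\label{eq:trace}
\int v^2\,d\mu\le C(D)\,A\,\|v\|_{L^2(D)}\|v\|_{H^1(D)}.
\end{equation}
By density this defines the trace in $L^2(\mu)$ of every $v\in H^1(D)$. For surface measures it is the usual trace.

\begin{lemma}
\label{lemma:trace}
Let $\mu_j\rightharpoonup\mu$ be measures on $\overline D$ satisfying the above bound with the same $A$. If $u_j\rightharpoonup u$ and $v_j\rightharpoonup v$ in $H^1(D)$, then $\int u_jv_j\,d\mu_j\to\int uv\,d\mu$.
\end{lemma}

\begin{proof}
By Rellich's theorem and \eqref{eq:trace}, the norms of $u_j-u$ and $v_j-v$ in $L^2(\mu_j)$ tend to zero. The convergence $\int uv\,d\mu_j\to\int uv\,d\mu$ holds for smooth $u$ and $v$, and extends to $H^1(D)$ by \eqref{eq:trace}.
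\end{proof}

\end{document}
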